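\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\HN}{\mathcal H_N}
\newcommand{\KN}{\mathcal K_N}
\newcommand{\br}{\bar\rho}
\newcommand{\dv}{\operatorname{div}}

\title[Positive Kernels and Mean Field Limit]{Positive Kernels, Modulated Free Energy and Mean Field Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
D.~Bresch, P.--E.~Jabin and Z.~Wang used a modulated free energy to obtain the mean field limit for a large class of singular repulsive gradient flows, first for a viscosity $\sigma_N\to0$ and then for fixed $\sigma>0$. We give a short self-contained proof of both theorems. Adding a multiple of the potential to the commutator kernel makes it nonnegative, so only a lower bound for nonnegative kernels is needed. This bound follows from compactness when $\sigma_N\to0$, and from the chain rule for the entropy when $\sigma$ is fixed. In the second case the assumption on the derivative of $\hat V$ disappears and the error is $N^{1-p}$ for $V\in L^p$, $1<p\le2$. Our estimate in that case carries a prefactor $1+O(1/\log N)$, omitted in the original statement; an example shows that it cannot be replaced by $1$.
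\end{abstract}

\maketitle

\section{Introduction}

We consider $N\ge2$ identical particles on the torus $\Pi^d=\R^d/\Z^d$, driven by a repulsive potential $V$ and by independent Brownian motions:
\[
dX_i=-\frac1N\sum_{j\ne i}\nabla V(X_i-X_j)\,dt+\sqrt{2\sigma}\,dB_i .
\]
Their joint law $\rho_N$, which is symmetric, solves the Liouville equation
\begin{equation}\label{liouville}
\partial_t\rho_N=\dv(\sigma\nabla\rho_N+\rho_N\nabla U),\qquad U=\frac1{2N}\sum_{i\ne j}V(x_i-x_j).
\end{equation}
The goal is to compare its marginals $\rho_{N,k}$ with $\br^{\otimes k}$, where the probability density $\br$ solves
\begin{equation}\label{limit}
\partial_t\br=\dv(\br\,\psi),\qquad \psi=\nabla\phi,\qquad \phi=\sigma\log\br+V\star\br .
\end{equation}
Throughout the paper $V$ is even and, for some $1<p\le 2$,
\begin{equation}\label{hyp1}
V\in L^p(\Pi^d)\cap C^1(\Pi^d\setminus\{0\}),\qquad \hat V\ge0,\qquad |\nabla V(x)|\le C_V\frac{V(x)}{|x|}.
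\end{equation}
Here $|x|$ is the distance to $0$ on the torus. In particular $V\ge0$.

Bresch, Jabin and Wang \cite{BJW0,BJW} treated this problem by adding the relative entropy of \cite{JW} to the modulated energy of Duerinckx \cite{Du} and Serfaty \cite{Se}. The growth of the sum is governed by the commutator kernel
\[
R_\psi(x,y)=(\psi(x)-\psi(y))\cdot\nabla V(x-y).
\]
To control it, \cite{BJW} builds a regularization of $V$ over many scales, estimates close pairs separately and applies a Fourier bound. For fixed $\sigma$ it also needs a quantitative large deviation theorem and a separate evolution estimate for the long range part of $V$.

Later work gives sharper results for more special potentials. Deterministic commutator estimates are known for Riesz-type kernels \cite{NRS,HRS} and for superpositions of Yukawa kernels \cite{LR}. For fixed $\sigma$ and logarithmic or Riesz kernels that are locally square integrable, Wang--Zhao \cite{WZ} and Delgadino--Gvalani--Rosenzweig \cite{DGR} reach the optimal error $1/N$. They bound partition functions, by a graph expansion and by exponential inequalities for $U$-statistics respectively.

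Our starting point is that \eqref{hyp1} gives, for $A\ge C_V\|\nabla\psi\|_{L^\infty}$,
\begin{equation}\label{key}
0\le AV(x-y)\pm R_\psi(x,y)\le 2AV(x-y).
\end{equation}
An upper bound on the commutator is therefore a \emph{lower} bound on the modulated energy of a nonnegative kernel. For lower bounds the singularity has the good sign and can be discarded. We need no multiscale regularization, no count of close pairs and no exponential moment. The only external results used, beyond textbook facts, are the martingale inequality \eqref{vBE} and the usual entropy inequalities.

Several ingredients have precedents. The bound $|R_\psi|\le AV$ is applied to close pairs in \cite{BJW}. The comparison of the two kernels in \cite{WZ} is the closest earlier use of \eqref{key} that we know. Proposition \ref{evolution}, the Fourier computation of Lemma \ref{fourier} and the choice of radii in Lemma \ref{positive} come from \cite{BJW0,BJW,BJW2}, and we reprove them. The compactness step is the classical one that identifies transfinite diameter and capacity \cite{La}. Martingales were used under the product law by Lim, Lu and Nolen \cite{LLN} to reprove an estimate of \cite{JW}. Conditioning combined with the chain rule is familiar from correlation rounding \cite{RT}. The main new estimate is Proposition \ref{entropic}.

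Section 2 recalls the modulated free energy and derives its evolution. Section 3 states the two theorems. Section 4 proves a positivity lemma, which Section 5 applies to vanishing viscosity. Section 6, independent of these two, treats fixed viscosity. Section 7 finishes the proofs. Section 8 contains the example on the prefactor and is not used elsewhere. We close with some comments in Section 9.

\section{The modulated free energy and its evolution}

For a symmetric kernel $Q(x,y)$ and measures $\mu,\nu$ we write
\[
\langle\mu,\nu\rangle_Q=\iint Q\,d\mu\,d\nu,\qquad Q[\nu]=\langle\nu,\nu\rangle_Q .
\]
An even function such as $V$ is identified with the kernel $V(x-y)$. If $|Q|\le AV$ and $\br$ is bounded, then
\begin{equation}\label{schur}
|\langle\nu,\br\rangle_Q|\le C\,|\nu|(\Pi^d),\qquad |Q[g]|\le C\|g\|_{L^2}^2 .
\end{equation}
Let $\Omega\subset\Pi^{dN}$ be the set of configurations of distinct points, let $\mu_N=\frac1N\sum_i\delta_{x_i}$, and put
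\[
F_N(Q)=\int_{\{x\ne y\}}Q(x,y)\,(d\mu_N-d\br)^{\otimes2}.
\]
With $\E$ the expectation under $\rho_N$, the relative entropy, the modulated energy and the modulated free energy are
\[
\HN=\frac1N\,\E\log\frac{\rho_N}{\br^{\otimes N}},\qquad \KN=\frac1{2\sigma}\,\E F_N(V),\qquad E_N=\HN+\KN .
\]

We use the entropy solutions of \cite[Definition 2.1]{BJW2}. The flux in \eqref{liouville} is written $\rho_Nb$ with $b=\sigma\nabla\log(\rho_Ne^{U/\sigma})$. Precisely, $\rho_N$ is a weakly continuous curve of probability densities such that, in the sense of distributions,
\begin{equation}\label{weak}
\partial_t\rho_N=\dv(\rho_Nb)\ \text{ on }\Pi^{dN},\qquad \rho_Nb=\sigma\nabla\rho_N+\rho_N\nabla U\ \text{ on }\Omega,
\end{equation}
and, for almost every $t\in[0,T]$,
\begin{equation}\label{entropyineq}
\E(\sigma\log\rho_N+U)(t)+\int_0^t\E|b|^2\,ds\le\E(\sigma\log\rho_N+U)(0)<\infty .
\end{equation}
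Like \eqref{entropyineq}, all estimates in time below hold for almost every $t$. The limit $\br$ is a positive classical solution of \eqref{limit}.

\begin{Proposition}\label{evolution}
Every entropy solution satisfies
\begin{equation}\label{INEG}
\sigma E_N(t)\le\sigma E_N(0)-\frac12\int_0^t\E F_N(R_\psi)\,ds .
\end{equation}
\end{Proposition}

\begin{proof}
Let $\Psi=(\psi(x_1),\dots,\psi(x_N))$. We need two integrations by parts. The first, for almost every time, comes from testing the second identity of \eqref{weak} with $\Psi$:
\begin{equation}\label{ipp1}
\frac1N\E(b\cdot\Psi)=\E\Big(-\sigma\int\dv\psi\,d\mu_N+\frac12\int_{\{x\ne y\}}R_\psi\,d\mu_N^{\otimes2}\Big).
\end{equation}
The second holds for $g\in C^1$:
\begin{equation}\label{ipp2}
\begin{gathered}
\int R_\psi(\cdot,y)g(y)\,dy=\psi\cdot(V\star\nabla g)-V\star\dv(g\psi),\\
\text{whence}\quad R_\psi[g]=-2\int (V\star g)\dv(g\psi).
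\end{gathered}
\end{equation}
To justify them, insert the cutoffs $\prod_{i<j}\chi(|x_i-x_j|/\eps)$ and $\chi(|x-y|/\eps)$, where $\chi$ is smooth, vanishes on $[0,1]$ and equals $1$ on $[2,\infty)$. Since $\psi$ is Lipschitz, the derivatives of these cutoffs along $\Psi$ and along $\psi(x)-\psi(y)$ are bounded and tend to $0$ almost everywhere. Since $|R_\psi|\le CV$ and $\E U<\infty$, dominated convergence applies.

Now write
\[
\sigma E_N=\frac1N\E(\sigma\log\rho_N+U)-\E\int\phi\,d\mu_N+\frac12V[\br].
\]
By \eqref{weak} and \eqref{entropyineq}, $\sigma E_N(t)-\sigma E_N(0)$ is at most the time integral of
\[
\frac1N\E(b\cdot\Psi-|b|^2)-\E\int\partial_t\phi\,d\mu_N+\int(V\star\br)\,\partial_t\br .
\]
In the first term use $b\cdot\Psi-|b|^2\le|\Psi|^2-b\cdot\Psi$ and then \eqref{ipp1}. For the other two, \eqref{limit} and \eqref{ipp2} give
\[
\partial_t\phi=\sigma\dv\psi+|\psi|^2-\int R_\psi(\cdot,y)\br(y)\,dy,\qquad \int(V\star\br)\,\partial_t\br=-\frac12R_\psi[\br].
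\]
The terms in $\dv\psi$ and $|\psi|^2$ cancel, and what remains is $-\frac12\E F_N(R_\psi)$.
\end{proof}

Gronwall's lemma will apply once we have bounded $|\E F_N(R_\psi)|$ from above and $\KN$ from below. By \eqref{key}, these are two instances of the same problem.

\section{Assumptions and main results}

\noindent I) \emph{Vanishing viscosity.} In addition to \eqref{hyp1}, assume as in \cite{BJW} that
\begin{equation}\label{hyp2}
\lim_{x\to0}V(x)=+\infty,\qquad V(x)\le C_V\,V(y)\quad\text{for }|y|\le2|x|,
\end{equation}
and that the Fourier coefficients of $V$ extend to a $C^1$ function on $\R^d$ with
\begin{equation}\label{hyp3}
|\nabla\hat V(\xi)|\le C_V\frac{\hat V(\xi)}{1+|\xi|}.
\end{equation}

\begin{Theorem}\label{Conv}
Assume \eqref{hyp1}, \eqref{hyp2} and \eqref{hyp3}, and let $\sigma=\sigma_N\in(0,1]$. Suppose that $\|\log\br(t)\|_{C^s}\le\Lambda$ on $[0,T]$ for an integer $s>2C_V+d+2$. There are $C,\theta>0$ and a sequence $\eta(N)\to0$, depending only on $d,V,\Lambda$, such that every entropy solution satisfies
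\[
-\eta(N)\le\sigma_N\KN(t)\le e^{Ct}\big(\sigma_N\KN(0)+\sigma_N\HN(0)+\eta(N)\big).
\]
Moreover, in the Wasserstein distance,
\[
W_1(\rho_{N,k}(t),\br(t)^{\otimes k})\le C_{T,k}\big(\sigma_N\KN(0)+\sigma_N\HN(0)+\eta(N)\big)^{\theta}.
\]
\end{Theorem}

\noindent II) \emph{Fixed viscosity.} Here nothing is needed beyond \eqref{hyp1}.

\begin{Theorem}\label{Convgene}
Assume \eqref{hyp1}, fix $\sigma>0$, and suppose that $\|\log\br(t)\|_{C^2}\le\Lambda$ on $[0,T]$. There is $C$, depending only on $d,V,\sigma,\Lambda$, such that every entropy solution satisfies
\begin{equation}\label{main1}
\HN(t)+\KN(t)\le e^{Ct}\big(\HN(0)+\KN(0)+CN^{1-p}\big)
\end{equation}
and, for every $M\ge3$,
\begin{equation}\label{main2}
\HN(t)+|\KN(t)|\le\Big(1+\frac C{\log M}\Big)e^{Ct}\big(\HN(0)+|\KN(0)|+CM^2N^{1-p}\big).
\end{equation}
Moreover
\[
\|\rho_{N,k}(t)-\br(t)^{\otimes k}\|_{L^1}^2\le C_T\,k\,\big(\HN(0)+|\KN(0)|+N^{1-p}\big).
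\]
\end{Theorem}

\begin{Remark}
These are Theorems 3.1 and 3.2 of \cite{BJW} under fewer assumptions. That paper also imposes power bounds on $\nabla V$ and $\nabla^2V$. For fixed $\sigma$ it further assumes \eqref{hyp2} and, for some $0<\alpha<d$,
\begin{equation}\label{hyp4}
|\nabla\hat V(\xi)|\le\frac C{1+|\xi|}\Big(\hat V(\xi)+\frac1{1+|\xi|^{d-\alpha}}\Big).
\end{equation}
\end{Remark}

\begin{Remark}\label{constants}
Our statements differ from the printed ones in two constants, and both changes are necessary.

First, \cite{BJW} uses the same symbols $\eta(N)$ and $\theta$ for the size of the data and for the rate of the marginals. They must be allowed to change. For $\rho_N(0)=(\br+\eps f)^{\otimes N}$, the quantities $\HN$ and $\sigma\KN$ are $O(\eps^2+1/N)$, while the marginals are at distance of order $\eps$.

Second, \cite{BJW} displays \eqref{main2} with an error $CN^{-\theta}$ and no prefactor. Taking $M=3N^{(p-1)/4}$, we get $\theta=(p-1)/2$ and the prefactor $1+C/\log N$. After enlarging $C$, this is exactly the printed inequality for all $t\ge1/\log N$. For data with $\HN(0)+|\KN(0)|=O(N^{-\theta})$ it is the printed inequality at all times. For general data and very short times the printed inequality is false; see Section 8.
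\end{Remark}

\begin{Remark}
In Theorem \ref{Conv}, $\br$ may instead solve the inviscid equation, that is, $\partial_t\br=\dv(\br\psi)-\sigma_N\Delta\br$. The proof of \eqref{INEG} then produces an extra term $O(\sigma_Nt)$, and $\eta(N)$ becomes $\eta(N)+C\sigma_N$.
\end{Remark}

\section{A positivity lemma}

If a kernel is both nonnegative and positive definite, removing the diagonal costs only $o(1)$.

\begin{Lemma}\label{positive}
Assume \eqref{hyp1} and \eqref{hyp2}. Let $\mathcal Q$ be a family of symmetric kernels, equicontinuous on compact sets away from the diagonal, such that
\begin{equation}\label{class}
V\le Q\le AV,\qquad Q[g]\ge0\ \text{ for all bounded }g.
\end{equation}
There is a sequence $\eta(N)\to0$ such that $F_N(Q)\ge-\eta(N)$ for all $Q\in\mathcal Q$, all configurations in $\Omega$ and all probability densities $\br\le A$.
\end{Lemma}

\begin{proof}
Set all kernels equal to $+\infty$ on the diagonal. Since $0\le Q-Q\wedge L\le(AV-L)_+$, we have for $L>0$
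\begin{equation}\label{trunc}
F_N(Q)\ge(Q\wedge L)[\mu_N-\br]-\frac LN-2A\|(AV-L)_+\|_{L^1}.
\end{equation}
In particular $F_N(Q)$ is uniformly bounded below. If the lemma fails, there are $\eps>0$ and a sequence $N\to\infty$ of configurations, densities $\br_{(N)}$ and kernels $Q_N$ with $F_N(Q_N)\le-\eps$.

\smallskip
\noindent\emph{Passing to the limit.} Along a subsequence, $\mu_N\rightharpoonup\mu$, $\br_{(N)}\rightharpoonup\br\le A$, and $Q_N\to Q$ locally uniformly off the diagonal. By dominated convergence $Q$ satisfies \eqref{class}. The kernels $Q_N\wedge L$ equal $L$ on a fixed neighborhood of the diagonal, so they are continuous and converge uniformly to $Q\wedge L$. Put $\nu=\mu-\br$. In \eqref{trunc} let $N\to\infty$ and then $L\to\infty$. Monotone convergence and \eqref{schur} give
\begin{equation}\label{negative}
V[\,|\nu|\,]<\infty,\qquad Q[\nu]\le-\eps .
\end{equation}

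\smallskip
\noindent\emph{Averaging over balls.} Let $Q_\delta(x,y)$ be the average of $Q$ over $B(x,\delta)\times B(y,\delta)$. Then $Q_\delta[\nu]=Q[\nu_\delta]\ge0$, where the bounded function $\nu_\delta$ is the average of $\nu$ over balls of radius $\delta$. Also $Q_\delta\to Q$ off the diagonal, hence $|\nu|^{\otimes2}$-almost everywhere. It suffices to find a sequence $\delta\to0$ along which $Q_\delta\le CV$. Dominated convergence will then give $Q[\nu]\ge0$, contradicting \eqref{negative}.

Let $v(r)=\int_{B(0,r)}V>0$. By H\"older's inequality $v(r)\le Cr^{d(1-1/p)}$. Fix $\kappa$ with $2^{-d(1-1/p)}<\kappa<1$. Then $v(r/2)>\kappa v(r)$ cannot hold for all small $r$. So, along some sequence $\delta\to0$,
\[
v(6\delta)\le\frac1{1-\kappa}\int_{3\delta\le|w|\le6\delta}V(w)\,dw .
\]
With $z=x-y$ we have $Q_\delta(x,y)\le C\delta^{-d}\int_{B(z,2\delta)}V$. If $|z|\ge4\delta$, every $w\in B(z,2\delta)$ satisfies $|z|\le2|w|$, so $V(w)\le C_VV(z)$ by \eqref{hyp2}. If $|z|\le4\delta$, the integral is at most $v(6\delta)$, and again $|z|\le2|w|$ on the annulus above. In both cases $Q_\delta(x,y)\le CV(z)$.
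\end{proof}

\section{Estimates for vanishing viscosity}

In this section the assumptions of Theorem \ref{Conv} are in force. They imply that $\sum_\xi(1+|\xi|)^{2C_V+1}|\hat\psi(\xi)|\le C$, uniformly in $t$ and $N$.

\begin{Lemma}\label{fourier}
For every real $g\in L^2$ we have $|R_\psi[g]|\le C\,V[g]$.
\end{Lemma}

\begin{proof}
By \eqref{schur} we may assume that $g$ is a trigonometric polynomial. Taking the real part of \eqref{ipp2} in Fourier variables gives
\[
R_\psi[g]=-2\pi i\sum_{\xi,\zeta}\big(\xi\hat V(\xi)-\zeta\hat V(\zeta)\big)\cdot\hat\psi(\xi-\zeta)\,\overline{\hat g(\xi)}\,\hat g(\zeta).
\]
Let $r=|\xi-\zeta|$. The integral of $(1+|\omega|)^{-1}$ over the segment $[\xi,\zeta]$ is at most $2\log(1+r)$. By \eqref{hyp3} and Gronwall's lemma, $\hat V\le(1+r)^{2C_V}\min(\hat V(\xi),\hat V(\zeta))$ on this segment. The differential of $\omega\mapsto\omega\hat V(\omega)$ has norm at most $(1+C_V)\hat V(\omega)$, so
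\[
|\xi\hat V(\xi)-\zeta\hat V(\zeta)|\le C(1+r)^{2C_V+1}\,\hat V(\xi)^{1/2}\,\hat V(\zeta)^{1/2}.
\]
Young's convolution inequality now gives $|R_\psi[g]|\le C\sum_\xi\hat V|\hat g|^2=C\,V[g]$.
\end{proof}

Fix an integer $m$ with $2m>\max(d,C_V)$. Let $J$ be the continuous function with $\hat J(\xi)=(1+|\xi|)^{-2m}$, and write $\|\nu\|_{H^{-m}}^2=J[\nu]$.

\begin{Corollary}\label{corvanishing}
There are $A>0$ and $\eta_0(N)\to0$ such that, for every configuration in $\Omega$,
\[
|F_N(R_\psi)|+\|\mu_N-\br\|_{H^{-m}}^2\le A\,F_N(V)+\eta_0(N).
\]
\end{Corollary}

\begin{proof}
By \eqref{hyp2} we have $\inf V>0$, so $|J|\le CV$. By \eqref{hyp3} we have $\hat V(\xi)\ge\hat V(0)(1+|\xi|)^{-C_V}$, so $\hat J\le C\hat V$. Together with \eqref{key} and Lemma \ref{fourier}, this shows that for $A$ large the kernels
\[
Q=AV\pm R_\psi-J
\]
satisfy \eqref{class} with constant $2A$. They are equicontinuous away from the diagonal because $\psi$ is uniformly Lipschitz. Apply Lemma \ref{positive} and note that $F_N(J)=\|\mu_N-\br\|_{H^{-m}}^2-J(0)/N$.
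\end{proof}

\section{Estimates for fixed viscosity}

\subsection{An entropy bound for nonnegative kernels}

We use the inequality of von Bahr and Esseen \cite{BE}: if $D_1,\dots,D_n$ are real martingale differences and $1\le p\le2$, then
\begin{equation}\label{vBE}
\E|D_1+\dots+D_n|^p\le2\sum_i\E|D_i|^p .
\end{equation}
The next proposition requires neither regularity nor positive definiteness of the kernel.

\begin{Proposition}\label{entropic}
Let $Q$ be a symmetric Borel kernel with $0\le Q\le AV$, and let $\rho_N$ be any law with $\HN<\infty$. For each $M\ge3$ there is a random bounded function $g$ with $\E\|g\|_{L^2}^2\le CM\HN$ such that
\[
\E F_N(Q)\ge\E\,Q[g]-\frac{C}{\log M}\HN-CM^2N^{1-p}.
\]
The constant $C$ depends only on $A$, $p$, $\|V\|_{L^p}$ and $\|\br\|_{L^\infty}$.
\end{Proposition}

\begin{proof}
\emph{Splitting the conditional laws.} Let $(X_1,\dots,X_N)$ have law $\rho_N$. Let $f_j$ be the conditional density of $X_j$ given $X_1,\dots,X_{j-1}$, and let $e_j=\int f_j\log(f_j/\br)$. The chain rule reads $\sum_j\E e_j=N\HN$. Write
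\[
f_j-\br=g_j+h_j,\qquad g_j=\min(f_j,M\br)-\br,\qquad h_j=(f_j-M\br)_+ .
\]
Thus $-\br\le g_j\le M\br$ and $h_j\ge0$. We have $e_j=\int\br\,\Phi(f_j/\br)$ with $\Phi(u)=u\log u-u+1$. From $\Phi'(u)=\log u$ and $\Phi''(u)=1/u$ we get
\[
\Phi(u)\ge(u-M)_+\log M,\qquad \Phi(u)\ge\frac{(\min(u,M)-1)^2}{2M}.
\]
With $q=p/(p-1)\ge2$, it follows that
\begin{equation}\label{gh}
\|h_j\|_{L^1}\le\frac{e_j}{\log M},\qquad \|g_j\|_{L^2}^2\le CMe_j,\qquad \|g_j\|_{L^q}^q\le CM^{q-1}e_j .
\end{equation}
We take $g=\frac1N\sum_jg_j$. By convexity $\E\|g\|_{L^2}^2\le CM\HN$.

\smallskip
\noindent\emph{Using the sign of $Q$.} Put $\nu_i=\delta_{X_i}-\br$. By \eqref{schur},
\[
F_N(Q)\ge\frac2{N^2}\sum_{i<j}\langle\nu_i,\nu_j\rangle_Q-\frac CN .
\]
Each term is bounded below, so its expectation is defined. For $i<j$, conditioning on $X_1,\dots,X_{j-1}$ replaces $\nu_j$ by $g_j+h_j$. Since $\nu_i=(\delta_{X_i}-f_i)+g_i+h_i$,
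\[
\langle\nu_i,g_j+h_j\rangle_Q=\langle g_i,g_j\rangle_Q+\langle\delta_{X_i}-f_i,g_j\rangle_Q+\langle h_i,g_j\rangle_Q+\langle\nu_i,h_j\rangle_Q .
\]
Now $Q\ge0$ and $h_i,h_j\ge0$, while $g_j\ge-\br$ and $\nu_i\ge-\br$. The last two terms are therefore at least
\[
-\langle h_i+h_j,\br\rangle_Q\ge-C\,\frac{e_i+e_j}{\log M}.
\]
Sum over $i<j$ and use $|Q[g_i]|\le CM^2$ to complete the square. This gives
\begin{equation}\label{step}
\E F_N(Q)\ge\E\,Q[g]-\frac{CM^2}N-\frac{C}{\log M}\HN+\frac2N\sum_j\E\int S_jg_j,
\end{equation}
where
\[
S_j(y)=\frac1N\sum_{i<j}D_i(y),\qquad D_i(y)=Q(X_i,y)-\int Q(x,y)f_i(x)\,dx .
\]

\smallskip
\noindent\emph{The martingale term.} By Jensen's inequality and Fubini's theorem, $\int\E|D_i(y)|^p\,dy\le(2A\|V\|_{L^p})^p$. For almost every $y$, the $D_i(y)$ are martingale differences. Integrating \eqref{vBE} in $y$ gives $\E\|S_j\|_{L^p}^p\le CN^{1-p}$.

Apply Young's inequality $|S_jg_j|\le\lambda^{1-p}|S_j|^p+\lambda|g_j|^q$ with $\lambda=M^{1-q}/\log M$. Then $\lambda^{1-p}=M(\log M)^{p-1}\le M^2$, and \eqref{gh} yields
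\[
\E\int|S_jg_j|\le CM^2N^{1-p}+\frac{C}{\log M}\,\E e_j .
\]
Insert this in \eqref{step} and recall that $1/N\le N^{1-p}$.
\end{proof}

\subsection{The energy and the commutator}

\begin{Corollary}\label{corfixed}
Under the assumptions of Theorem \ref{Convgene}, fix a constant $A\ge C_V\sup_t\|\nabla\psi\|_{L^\infty}$. For all $M\ge3$,
\begin{align}
\KN&\ge-\frac C{\log M}\HN-CM^2N^{1-p},\label{lower}\\
|\E F_N(R_\psi)|&\le2\sigma A\,\KN+C\HN+CN^{1-p}.\label{upper}
\end{align}
\end{Corollary}

\begin{proof}
For \eqref{lower}, apply Proposition \ref{entropic} with $Q=V$ and note that $V[g]\ge0$ because $\hat V\ge0$. For \eqref{upper}, take $M=3$ and $Q=AV\pm R_\psi$, which is allowed by \eqref{key}. Then \eqref{schur} gives $\E\,Q[g]\ge-C\,\E\|g\|_{L^2}^2\ge-C\HN$.
\end{proof}

\section{End of the proofs of Theorems \ref{Conv} and \ref{Convgene}}

\begin{proof}[Proof of Theorem \ref{Conv}]
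Let $Y=\sigma_NE_N+\eta_0(N)/(2A)$. Since $\HN\ge0$, Corollary \ref{corvanishing} gives
\[
\E|F_N(R_\psi)|+\E\|\mu_N-\br\|_{H^{-m}}^2\le2A\sigma_N\KN+\eta_0(N)\le2AY .
\]
By \eqref{INEG}, $Y(t)\le Y(0)+A\int_0^tY$, so $Y(t)\le e^{At}Y(0)$. This proves the first assertion with $\eta(N)=\eta_0(N)/(2A)+1/N$.

Mollifying a $1$-Lipschitz test function at scale $\delta\le1$ shows that
\[
W_1(\mu_N,\br)\le C\delta+C\delta^{1-m}\|\mu_N-\br\|_{H^{-m}}.
\]
Optimizing in $\delta$ and using Jensen's inequality, we get $\E W_1(\mu_N,\br)\le CY^{1/(2m)}$. By symmetry, $\rho_{N,k}$ is within $k^2/N$ of $\E\mu_N^{\otimes k}$ in total variation, as one sees by comparing sampling with and without replacement. Hence
\[
W_1(\rho_{N,k},\br^{\otimes k})\le k\,\E W_1(\mu_N,\br)+C_k/N,
\]
and the second assertion follows with $\theta=1/(2m)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Convgene}]
Write \eqref{lower} as $\KN\ge-\gamma\HN-r$, with $\gamma=C/\log M$ and $r=CM^2N^{1-p}$. Fix $M_0$ so that $\gamma\le1/2$ for $M\ge M_0$. Taking $M=M_0$, we find $C_0$ such that
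\[
Y:=E_N+C_0N^{1-p}\ge\tfrac12\HN+N^{1-p}.
\]
Since also $\KN\le Y$, \eqref{upper} gives $|\E F_N(R_\psi)|\le CY$. By \eqref{INEG} and Gronwall's lemma, $Y(t)\le e^{Ct}Y(0)$, which proves \eqref{main1}.

For $M\ge M_0$ we have $\HN\le2(E_N+r)$, and so
\[
\HN+|\KN|\le E_N+2\gamma\HN+2r\le(1+4\gamma)(E_N+2r).
\]
With \eqref{main1} this gives \eqref{main2}. The range $3\le M\le M_0$ follows by enlarging $C$.

Finally, by symmetry and superadditivity of the entropy, the relative entropy of $\rho_{N,k}$ with respect to $\br^{\otimes k}$ is at most $N\HN/\lfloor N/k\rfloor\le2k\HN$. The Csisz\'ar--Kullback--Pinsker inequality gives the bound on the marginals.
\end{proof}

\section{An instructive case: the prefactor cannot be removed}

This section only justifies the last sentence of Remark \ref{constants}.

\begin{Proposition}
Let $d=1$, $\sigma=1$ and $\br\equiv1$. There is a potential $V$ satisfying all the assumptions of \cite[Theorem 3.2]{BJW} for which no constants $C,\theta>0$ make
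\begin{equation}\label{false}
\HN(t)+|\KN(t)|\le e^{Ct}\big(\HN(0)+|\KN(0)|+CN^{-\theta}\big)
\end{equation}
true for all $N$ and all entropy solutions.
\end{Proposition}

\begin{proof}
\emph{The potential.} Let $w(x)=(1+x^2)^{-2}$ and $w_r(x)=\sum_{k\in\Z}w((x+k)/r)$. For radii $r_n\le8^{-n}$, chosen inductively below, set
\[
V=1+\sum_{n\ge1}V_n,\qquad V_n=a_nw_{r_n^2}-4^{-n}w_{r_n},\qquad a_n=4^{-n}/r_n\ge r_n^{-1/3}.
\]
The subtracted terms add up to at most $1/2$, so $V$ is comparable to $1+\sum_na_nw(|x|/r_n^2)$. This gives \eqref{hyp2}. Differentiating term by term gives $|x||V'|+|x|^2|V''|\le CV\le C|x|^{-1/2}$. Next,
\[
\hat V_n(\xi)=4^{-n}r_n\big(\hat w(r_n^2\xi)-\hat w(r_n\xi)\big),\qquad \hat w(\xi)=\tfrac\pi2(1+2\pi|\xi|)e^{-2\pi|\xi|}.
\]
Thus $\hat V_n\ge0$, $\hat V_n(0)=0$ and $\sum_n|\hat V_n'|\le C(1+|\xi|)^{-3/2}$. Extending the Fourier coefficients of the constant $1$ by a smooth nonnegative bump, we obtain \eqref{hyp1} and \eqref{hyp4} with $\alpha=1/2$. We let $r_n$ decrease so fast that $V\asymp a_n$ and $-V'\asymp a_n/r_n^2$ on $[r_n^2,4r_n^2]$.

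\smallskip
\noindent\emph{Laws with negative energy.} At step $n$ the function $W=1+V_1+\dots+V_{n-1}$ is smooth. Choose an integer $L$ with $\sum_{k\ne0}\hat W(kL)\le4^{-n}/(4L)$. Let $N$ be a multiple of $L$ and put $r_n=N^{-4}$. Place $N/L$ particles, with spacing $N^{-6}$, next to each point of $\frac1L\Z/\Z$. As $N\to\infty$,
\[
F_N(W)\to\sum_{k\ne0}\hat W(kL),\qquad F_N(V_n)\to-\frac{4^{-n}}L .
\]
Indeed $a_nw_{r_n^2}=O(N^{-4})$ on every pair, while $w_{r_n}$ tends to $1$ within a cluster and to $0$ between clusters. Each later $V_l$ has mean zero and tends to $0$ away from the origin as $r_l\to0$. Taking $N=N_n$ large and the later radii small, we get $F_N(V)\le-4^{-n}/(2L)\le-4N^{-1/n}$. Smoothing and symmetrizing this configuration gives a bounded density $P$, compactly supported in $\Omega$, with
\[
\kappa:=-\KN(P)\ge N^{-1/n}.
\]

\smallskip
\noindent\emph{The initial data.} Fix $n$ and $N=N_n$ large. Let $l\to\infty$ and write $a=a_l$, $\delta=r_l^2$. The constants $c,c'$ and those in $\asymp$ below are absolute, once $l$ is large in terms of $N$.

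Let $P_l$ be the uniform law on the set $S$ where one pair is at distance in $[2\delta,3\delta]$ and all other distances exceed $2N^{-2}$. Then $\HN(P_l)=O(|\log\delta|)=o(a)$ and $\KN(P_l)\asymp a/N^2$. Take $\rho_N(0)=(1-\eps)P+\eps P_l$, with $\eps$ chosen so that $\KN(0)=0$. Then $\eps a\asymp N^2\kappa$, and by convexity $\HN(0)\le\HN(P)+o(1)$.

An entropy solution with these data is obtained as a weak limit of the classical solutions for the partial sums of $V$. These sums converge in $C^1$ away from $0$, and the three terms on the left of \eqref{entropyineq} are lower semicontinuous.

\smallskip
\noindent\emph{Fast dissipation.} Choose a smooth cutoff $0\le\Theta\le1$, equal to $1$ on $S$, with $|\nabla\Theta|\le c'/\delta$. We take it supported where one pair is at distance in $[\delta,4\delta]$ and all other distances exceed $N^{-2}$. On this region, moving one particle of the close pair away from the other defines a locally constant unit vector $u$ with $-u\cdot\nabla U\ge ca/(N\delta)$. Put $y=(\E\Theta^2)^{1/2}$ and $\beta=(\E|b|^2)^{1/2}$. Testing the two identities in \eqref{weak} with $\Theta^2$ and $\Theta^2u$ gives
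\[
|y'|\le\frac{c'\beta}\delta,\qquad \frac{ca}{N\delta}\,y\le\beta+\frac{2c'}\delta .
\]
Let $\tau=N\delta^2/a$. Note that $y(0)\ge\sqrt\eps$ and that $a\sqrt\eps/N\asymp\sqrt{a\kappa}\to\infty$. If $y\ge\sqrt\eps/2$ on $[0,\tau]$, use the second inequality. Otherwise use the first one and Cauchy--Schwarz. In both cases, after decreasing $c$, we find $\frac1N\int_0^\tau\beta^2\ge c\kappa$. By \eqref{entropyineq},
\[
E_N(t)\le\HN(0)-c\kappa\qquad\text{for almost every }t\ge\tau .
\]
Take such times $t_l\in[\tau,2\tau]$. Since $t_l\to0$ and $\int_0^{t_l}\beta^2$ stays bounded, $\rho_N(t_l)\rightharpoonup P$. Hence $\HN(t_l)\ge\HN(P)-o(1)$, and
\[
\HN(t_l)+|\KN(t_l)|\ge2\HN(t_l)-E_N(t_l)\ge\HN(P)+c\kappa-o(1).
\]
So \eqref{false} would imply $cN_n^{-1/n}\le CN_n^{-\theta}$, which fails for large $n$.
\end{proof}

\section{Conclusion}

Both theorems reduce, through \eqref{key}, to a lower bound for a nonnegative kernel. For fixed viscosity, the sign of the kernel and the entropy are enough to control the commutator. When $V\in L^2$, the error in \eqref{main1} is $1/N$, as in \cite{WZ,DGR}. For a periodic Riesz kernel of order $s\in[d/2,d)$, shifted by a constant to be positive, the error is $N^{-\theta}$ for any $\theta<d/s-1$.

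For vanishing viscosity, compactness gives no explicit $\eta(N)$. None is asserted in \cite{BJW}, and explicit rates for Riesz kernels still require the finer estimates of \cite{NRS,HRS}. Attractive kernels, treated in \cite{BJW2}, are outside the scope of our argument, since their singularity has the opposite sign.

\begin{thebibliography}{99}

\bibitem{BE} B. von Bahr, C.-G. Esseen, Inequalities for the $r$th absolute moment of a sum of random variables, $1\le r\le2$. \emph{Ann. Math. Statist.} 36 (1965), 299--303.

\bibitem{BJW0} D. Bresch, P.--E. Jabin, Z. Wang, On mean-field limits and quantitative estimates with a large class of singular kernels: application to the Patlak--Keller--Segel model. \emph{C. R. Math. Acad. Sci. Paris} 357 (2019), 708--720.

\bibitem{BJW} D. Bresch, P.--E. Jabin, Z. Wang, Modulated free energy and mean field limit. \emph{S\'eminaire Laurent Schwartz, EDP et applications} (2019--2020), Expos\'e II.

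\bibitem{BJW2} D. Bresch, P.--E. Jabin, Z. Wang, Mean field limit and quantitative estimates with singular attractive kernels. \emph{Duke Math. J.} 172 (2023); arXiv:2011.08022.

\bibitem{DGR} M. G. Delgadino, R. Gvalani, M. Rosenzweig, Sharp mean-field estimates for diffusive log/Riesz gases in the Hilbert--Schmidt regime. arXiv:2609.02743.

\bibitem{Du} M. Duerinckx, Mean-field limits for some Riesz interaction gradient flows. \emph{SIAM J. Math. Anal.} 48 (2016), 2269--2300.

\bibitem{HRS} E. Hess-Childs, M. Rosenzweig, S. Serfaty, A sharp commutator estimate for all Riesz modulated energies. arXiv:2511.13461.

\bibitem{JW} P.--E. Jabin, Z. Wang, Quantitative estimates of propagation of chaos for stochastic systems with $W^{-1,\infty}$ kernels. \emph{Invent. Math.} 214 (2018), 523--591.

\bibitem{La} N. S. Landkof, \emph{Foundations of Modern Potential Theory}. Springer, 1972.

\bibitem{LR} D. Lee, A. Rose, First-order commutator estimates for K\"all\'en--Lehmann type kernels. arXiv:2612.16556.

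\bibitem{LLN} T. S. Lim, Y. Lu, J. Nolen, Quantitative propagation of chaos in the bimolecular chemical reaction-diffusion model. arXiv:1906.01051.

\bibitem{NRS} Q. H. Nguyen, M. Rosenzweig, S. Serfaty, Mean-field limits of Riesz-type singular flows. \emph{Ars Inven. Anal.} (2022); arXiv:2107.02592.

\bibitem{RT} P. Raghavendra, N. Tan, Approximating CSPs with global cardinality constraints using SDP hierarchies. \emph{Proc. SODA} (2012), 373--387.

\bibitem{Se} S. Serfaty, Mean field limit for Coulomb-type flows (with an appendix by M. Duerinckx and S. Serfaty). \emph{Duke Math. J.} 169 (2020), 2887--2935.

\bibitem{WZ} Z. Wang, X. Zhao, Uniform partition-function estimates for Coulomb modulated energy at all positive temperatures. arXiv:2609.00867.

\end{thebibliography}

\end{document}
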